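# A looping combinator with finitely many types in System U⁻

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girard's paradox yields looping combinators in λU⁻ and in the system with a type of all types. In those that have been analysed, the types grow without bound during reduction. For the one obtained from Hurkens' paradox, this growth is all that separates it from a fixed-point combinator. We show that the growth can be avoided, by constructing a looping combinator in λU⁻ whose reducts, under all strategies, contain only finitely many types up to renaming. It follows that one finite set of types suffices to compute every partial recursive function. The existence of a fixed-point combinator remains open.

## 1 Introduction

The pure type system λU⁻ is higher-order logic over polymorphic domains. It is inconsistent [15], like its extension λU [13] and the system λ∗ with a type of all types. Meyer and Reinhold [17] proposed to extract from Girard's paradox a *fixed-point combinator*, that is, a term $Y$ of type $\Pi\alpha{:}{*}.\,(\alpha\to\alpha)\to\alpha$ with $Y\,A\,F\equiv F\,(Y\,A\,F)$. What the paradox actually gives is a *looping combinator* [14]: a sequence of terms of that type such that

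$$Y_n\,A\,F\equiv F\,(Y_{n+1}\,A\,F).$$

Coquand and Herbelin [8] obtained looping combinators in a large class of inconsistent systems. Whether λU⁻, λU or λ∗ has a fixed-point combinator for β-conversion is unknown. Geuvers and Verkoelen [12] proved that Curry's and Turing's combinators are not typable in λU. Carneiro et al. [4] note that the question also appears to be open for λ∗ with typed βη-equality.

#### Looping and the growth of types

The failure of the known candidates has been traced to their types. Barthe and Coquand [3] showed that the looping combinator derived from Hurkens' paradox is not a fixed-point combinator, but becomes one when the annotations of its abstractions are erased. Geuvers [11] likewise attributes the difference to the type information in the term.

**Example 1.1.** Coquand's version of the Reynolds–Hurkens paradox [7] involves a domain $A$, an element $x_0$, a predicate $p_0$ and a map $\delta:A\to A$. One of its lemmas instantiates a quantifier by $p\circ\delta$ and another by $\delta\,x$, where $p$ and $x$ are bound variables. The reduction first calls the main lemmas at $p_0$ and $x_0$, then at $p_0\circ\delta$ and $\delta\,x_0$, and so on. Each round repeats the previous one at larger types.

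This raises a question: *must every infinite reduction in λU⁻ involve infinitely many types?* A positive answer would exclude every term $P$ with $P\longrightarrow^+F\,P$, since repeating that reduction creates no new type. It would thus exclude every fixed-point combinator that unfolds as Curry's and Turing's do.

#### Growing types vs growing proofs

We answer the question negatively. Call a proof *flat* if it instantiates quantifiers only by variables and closed constructors. Flatness is preserved by reduction, and the reducts of a flat proof contain finitely many types. We construct a flat looping combinator in λU⁻, with three closed constructors as its only non-variable instances. To our knowledge, no earlier paradox for λU⁻, λU or λ∗ has even one infinite reduction with finitely many types.

This does not solve the fixed-point problem. Our $Y_n$ has the form $\omega\,b_n$, where $\omega$ is fixed and $b_n$ is a counter of a fixed type, and we have not been able to remove the counter. The result does show that growth of types alone cannot rule out a fixed-point combinator.

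The construction is a version of Mirimanoff's paradox of well-founded sets, whose type-theoretic form with inductive types is Coquand's paradox of trees [6]. We represent sets by pointed graphs, as Miquel does [18]. The use of an answer type in place of falsity follows Coquand and Herbelin [8]. The new ingredient is a membership relation that can be followed downwards without building any new element, predicate or graph.

#### Outline

Section 2 fixes notation for λU⁻. Section 3 shows that flat proofs have finitely many types. Section 4 constructs the combinator, and Section 5 applies it to partial recursive functions. Section 6 describes what remains open.

## 2 The system λU⁻

**Definition 2.1.** The system λU⁻ is the pure type system [2] with specification

$$
\begin{array}{rcl}
\mathcal S&=&*,\ \square,\ \triangle\\
\mathcal A&=&(*:\square),\ (\square:\triangle)\\
\mathcal R&=&(*,*),\ (\square,*),\ (\square,\square),\ (\triangle,\square).
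\end{array}
$$

Adding the rule $(\triangle,*)$ gives λU. The system λ∗ has one sort $*$, the axiom $*:*$ and the rule $(*,*)$.

We write $\longrightarrow$ for β-reduction, which may take place anywhere, including inside annotations, and $\equiv$ for β-conversion. A *reduct* is obtained in zero or more steps.

The well-typed terms of λU⁻, apart from $\square$ and $\triangle$, fall into three classes [2, §5.5; 10]:

$$
\begin{array}{lrcl}
\text{(kinds)}&\kappa&::=&*\mid X\mid\kappa\to\kappa\mid\Pi X{:}\square.\,\kappa\\
\text{(constructors)}&t,\varphi&::=&x\mid\lambda x{:}\kappa.\,t\mid t\,t\mid\lambda X{:}\square.\,t\mid t\,\kappa\mid\varphi\to\varphi\mid\Pi x{:}\kappa.\,\varphi\\
\text{(proofs)}&M,P,Q&::=&h\mid\lambda h{:}\varphi.\,M\mid M\,M\mid\lambda x{:}\kappa.\,M\mid M\,t.
\end{array}
$$

A *type* is a constructor of kind $*$. Constructors contain no proof variables, and kinds contain no redexes. We regard each constructor variable as carrying its kind.

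**Theorem 2.2 (Basic properties [2]).** Reduction is confluent. Typing is preserved by well-typed substitution and by reduction. The type of a term in a given context is unique up to conversion.

**Lemma 2.3.** Every well-typed constructor has a normal form and finitely many reducts.

*Proof.* Read kinds as types of System F over the base type $*$. Read implication as a constant of type $*\to*\to*$, and $\Pi x{:}\kappa.\,\varphi$ as $\forall\,\kappa\,(\lambda x{:}\kappa.\,\varphi)$ for a constant $\forall:\Pi X.\,(X\to*)\to*$. This maps constructors to terms of System F and reduction steps to reduction steps. So constructors are strongly normalizing [13]. Reduction is finitely branching, and König's lemma applies. ∎

## 3 Flat proofs

An *argument* of a proof $M$ is a constructor $t$ such that $M$ has a proof subterm $P\,t$. An *annotation* of $M$ is a type $\varphi$ such that $M$ has a proof subterm $\lambda h{:}\varphi.\,P$.

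**Definition 3.1 (Type-finiteness).** For a well-typed proof $M$, the set $\mathcal C(M)$ consists of its arguments, its annotations, and the normal forms of the types of all its proof subterms. A set of proofs is *type-finite* if the union of the sets $\mathcal C(M')$, over all reducts $M'$ of its members, is finite up to renaming of free variables. A proof $M$ is type-finite if $\{M\}$ is.

**Definition 3.2 (Flatness).** Let $\Theta$ be a finite set of closed well-typed constructors. A well-typed proof is *$\Theta$-flat* if each of its arguments is a variable or a reduct of an element of $\Theta$. It is *flat* if it is $\Theta$-flat for some $\Theta$.

Flatness places no restriction on annotations. The case $\Theta=\emptyset$ corresponds to atomic polymorphism [9].

**Example 3.3.** Let $h:\Pi\alpha{:}{*}.\,\alpha\to\alpha$. The proofs $\lambda\beta{:}{*}.\,h\,\beta$ and $h\,(\Pi\alpha{:}{*}.\,\alpha\to\alpha)\,h$ are flat. The proof $\lambda\beta{:}{*}.\,h\,(\beta\to\beta)$ is not, and neither are the two lemmas of Example 1.1.

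A *$\Theta$-substitution* sends each constructor variable to a variable or an element of $\Theta$ of the same kind. For a finite set $S$ of well-typed constructors, let $S^\Theta$ be the set of all reducts of the terms $t\sigma$, where $t\in S$ and $\sigma$ is a $\Theta$-substitution.

**Lemma 3.4.** The set $S^\Theta$ is finite up to renaming. It is closed under reduction, and under replacing a variable by a variable or by a reduct of an element of $\Theta$, of the same kind.

*Proof.* If $t$ has $m$ free constructor variables, it has at most $(m+|\Theta|)^m$ instances $t\sigma$ up to renaming. Each has finitely many reducts by Lemma 2.3.

Closure under reduction is immediate. Suppose that $t\sigma\longrightarrow^*t'$ and $\theta\longrightarrow^*a$, where $\theta$ is a variable or an element of $\Theta$. Then $(t\sigma)[x:=\theta]\longrightarrow^*t'[x:=a]$. The composite of $\sigma$ and $[x:=\theta]$ is a $\Theta$-substitution, because the elements of $\Theta$ are closed. ∎

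**Lemma 3.5.** Suppose that $M$ is $\Theta$-flat, $\mathcal C(M)\subseteq S^\Theta$ and $M\longrightarrow M'$. Then $M'$ is $\Theta$-flat and $\mathcal C(M')\subseteq S^\Theta$.

*Proof.* By Theorem 2.2, proof subterms that do not lie inside the redex keep their normal types. There are three cases for the redex.

- It lies in a constructor. Then one annotation or argument is replaced by a reduct. Such an argument is not a variable, so it remains a reduct of an element of $\Theta$.
- It is $(\lambda h{:}\varphi.\,P)\,Q$. Since $h$ occurs in no constructor, the arguments and annotations of $P[h:=Q]$ are among those of $P$ and $Q$, up to renaming. A proof subterm of $P[h:=Q]$ is either a copy of a subterm of $Q$, or $P'[h:=Q]$ for a subterm $P'$ of $P$. It has the same type as that subterm, up to renaming.
- It is $(\lambda x{:}\kappa.\,P)\,a$. By flatness, $a$ is a variable or a reduct of an element of $\Theta$. Each argument or annotation $t$ of $P$ becomes $t[x:=a]$. Thus a variable argument becomes a variable or $a$, and a closed argument is unchanged. The proof subterms of $P[x:=a]$ are the terms $P'[x:=a]$ for $P'$ a proof subterm of $P$. If $P'$ has normal type $\varphi$, the normal type of $P'[x:=a]$ is a reduct of $\varphi[x:=a]$.

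In each case flatness is preserved, and Lemma 3.4 gives the inclusion. ∎

**Theorem 3.6.** Let $\mathcal M$ be a set of $\Theta$-flat proofs such that $S=\bigcup_{M\in\mathcal M}\mathcal C(M)$ is finite. Then $\mathcal M$ is type-finite. In particular, every flat proof is type-finite.

*Proof.* By Lemma 3.5 and induction on the length of the reduction, $\mathcal C(M')\subseteq S^\Theta$ for every reduct $M'$. Now apply Lemma 3.4. ∎

## 4 A flat looping combinator

Girard's paradox forms the collection of all well-founded structures and shows that it is smaller than itself [5, 13]. Two steps of such an argument are not flat:

1. Passing from a structure to the part below a point builds a new structure from a variable.
2. Transferring well-foundedness along a comparison builds a new predicate or a composite map from variables.

For the first, we keep the points of every structure that we need inside one fixed graph. For the second, we record a sequence of comparisons in a proof and never compose them.

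Throughout this section,

$$o=\Pi\alpha{:}{*}.\,(\alpha\to\alpha)\to\alpha,\qquad\neg\varphi=\varphi\to o.$$

### 4.1 Sets of pointed graphs

**Definition 4.1.** Define the kinds

$$\mathsf{Cl}=\Pi X{:}\square.\,(X\to X\to*)\to X\to*,\qquad V=\mathsf{Cl}\to*.$$

The variables $a,u,v,w,x,y,z$ always have kind $V$, which we omit from their binders. Define the closed constructors

$$
\begin{array}{rcl}
\mathsf{Cov}&=&\lambda z.\,\lambda X{:}\square.\,\lambda r{:}X{\to}X{\to}{*}.\,\lambda s{:}X.\\
&&\quad\Pi C{:}V{\to}\mathsf{Cl}.\,\Pi w.\,(\Pi s'{:}X.\,r\,s'\,s\to C\,w\,X\,r\,s')\to z\,(C\,w)\\[2pt]
\mathsf{Unc}&=&\lambda w.\,\lambda X{:}\square.\,\lambda r{:}X{\to}X{\to}{*}.\,\lambda s{:}X.\,\neg(\mathsf{Cov}\,w\,X\,r\,s)\\[2pt]
\mathsf{lt}&=&\lambda w.\,\lambda y.\,\neg(y\,(\mathsf{Unc}\,w)).
\end{array}
$$

The rule $(\triangle,\square)$ gives $\mathsf{Cl}:\square$, and hence $V:\square$. We have $\mathsf{Cov},\mathsf{Unc}:V\to\mathsf{Cl}$ and $\mathsf{lt}:V\to V\to*$. The products in their bodies use only the rules $(*,*)$ and $(\square,*)$.

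Informally, an element of $\mathsf{Cl}$ is a property of pointed graphs $(X,r,s)$. An element $z$ of $V$ is a set of pointed graphs, and $z\,c$ says that all its members have the property $c$. A pointed graph *covers* $z$ if whatever holds at all predecessors of its point holds of all members of $z$. Finally, $\mathsf{lt}\,w\,y$ says that some member of $y$ covers $w$. The definition of $\mathsf{Cov}$ quantifies over $C$ and $w$ separately so that the property $\mathsf{Unc}\,w$ can be supplied by two flat instantiations.

The pair $(V,\mathsf{lt})$ is itself a graph. For $c:\mathsf{Cl}$, we abbreviate

$$c\mathbin{@}u=c\,V\,\mathsf{lt}\,u,\qquad w\prec y=\mathsf{lt}\,w\,y,\qquad z\sqsubseteq u=(\mathsf{Cov}\,z)\mathbin{@}u.$$

Unfolding the definitions gives

$$
\begin{array}{rcll}
w\prec y&\equiv&\neg(y\,(\mathsf{Unc}\,w))&\qquad(1)\\
(\mathsf{Unc}\,w)\mathbin{@}v&\equiv&\neg(w\sqsubseteq v)&\qquad(2)\\
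z\sqsubseteq u&\equiv&\Pi C{:}V{\to}\mathsf{Cl}.\,\Pi w.\,(\Pi v.\,v\prec u\to(C\,w)\mathbin{@}v)\to z\,(C\,w).&\qquad(3)
\end{array}
$$

The key fact is that $\sqsubseteq$ is a simulation: if $w\prec z\sqsubseteq u$, then $w\sqsubseteq v\prec u$ for some $v$. We state it in continuation form.

**Lemma 4.2 (Simulation).** If $e:z\sqsubseteq u$, $\ h:w\prec z$ and $G:\Pi v.\,v\prec u\to\neg(w\sqsubseteq v)$, then $h\,(e\,\mathsf{Unc}\,w\,G):o$.

*Proof.* By (3), the proof $e\,\mathsf{Unc}\,w$ has type $(\Pi v.\,v\prec u\to(\mathsf{Unc}\,w)\mathbin{@}v)\to z\,(\mathsf{Unc}\,w)$. By (2), its domain is convertible to the type of $G$. By (1), $h$ has type $z\,(\mathsf{Unc}\,w)\to o$. ∎

### 4.2 Ill-founded elements

An element is *ill-founded* if it can be reached by a finite chain of $\sqsubseteq$-steps from some $z$ with $z\prec z$.

**Definition 4.3.** For $p:V\to*$ and $x:V$, write

$$
\begin{array}{rcl}
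\mathrm{Base}(p)&=&\Pi z.\,z\prec z\to p\,z\\
\mathrm{Step}(p)&=&\Pi z.\,\Pi u.\,z\sqsubseteq u\to p\,z\to p\,u\\
\mathsf{Ill}&=&\lambda x.\,\Pi p{:}V{\to}{*}.\,\mathrm{Base}(p)\to\mathrm{Step}(p)\to p\,x\\
\mathrm{Cont}(x)&=&\Pi v.\,v\prec x\to\neg(\mathsf{Ill}\,v)\\
\mathsf{Next}&=&\lambda x.\,\neg\,\mathrm{Cont}(x).
\end{array}
$$

Both $\mathsf{Ill}$ and $\mathsf{Next}$ are closed constructors of kind $V\to*$. The type $\mathsf{Next}\,x$ says that $x$ has an ill-founded predecessor. The first two proofs below build chains. The other two show that every ill-founded element satisfies $\mathsf{Next}$.

**Definition 4.4.**

$$
\begin{array}{rcl}
\mathsf{zero}&=&\lambda z.\,\lambda h{:}z{\prec}z.\,\lambda p{:}V{\to}{*}.\,\lambda i{:}\mathrm{Base}(p).\,\lambda j{:}\mathrm{Step}(p).\ i\,z\,h\\[2pt]
\mathsf{succ}&=&\lambda z.\,\lambda u.\,\lambda e{:}z{\sqsubseteq}u.\,\lambda b{:}\mathsf{Ill}\,z.\\
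&&\quad\lambda p{:}V{\to}{*}.\,\lambda i{:}\mathrm{Base}(p).\,\lambda j{:}\mathrm{Step}(p).\ j\,z\,u\,e\,(b\,p\,i\,j)\\[2pt]
\mathsf{base}&=&\lambda z.\,\lambda h{:}z{\prec}z.\,\lambda k{:}\mathrm{Cont}(z).\ k\,z\,h\,(\mathsf{zero}\,z\,h)\\[2pt]
\mathsf{step}&=&\lambda z.\,\lambda u.\,\lambda e{:}z{\sqsubseteq}u.\,\lambda d{:}\mathsf{Next}\,z.\,\lambda k{:}\mathrm{Cont}(u).\\
&&\quad d\,\big(\lambda w.\,\lambda h{:}w{\prec}z.\,\lambda b{:}\mathsf{Ill}\,w.\ h\,(e\,\mathsf{Unc}\,w\,G(u,w,b,k))\big),
\end{array}
$$

where $G(u,w,b,k)$ abbreviates

$$\lambda v.\,\lambda h'{:}v{\prec}u.\,\lambda e'{:}w{\sqsubseteq}v.\ k\,v\,h'\,(\mathsf{succ}\,w\,v\,e'\,b).$$

**Lemma 4.5.** In the empty context,

$$\mathsf{zero}:\mathrm{Base}(\mathsf{Ill}),\quad\mathsf{succ}:\mathrm{Step}(\mathsf{Ill}),\quad\mathsf{base}:\mathrm{Base}(\mathsf{Next}),\quad\mathsf{step}:\mathrm{Step}(\mathsf{Next}).$$

*Proof.* We check the four bodies.

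- In $\mathsf{zero}$, we have $i\,z\,h:p\,z$.
- In $\mathsf{succ}$, we have $b\,p\,i\,j:p\,z$, so $j\,z\,u\,e\,(b\,p\,i\,j):p\,u$.
- In $\mathsf{base}$, we have $k\,z\,h:\neg(\mathsf{Ill}\,z)$ and $\mathsf{zero}\,z\,h:\mathsf{Ill}\,z$, so the body has type $o$.
- In $\mathsf{step}$, we have $k\,v\,h':\neg(\mathsf{Ill}\,v)$ and $\mathsf{succ}\,w\,v\,e'\,b:\mathsf{Ill}\,v$. Hence $G(u,w,b,k):\Pi v.\,v\prec u\to\neg(w\sqsubseteq v)$. By Lemma 4.2, the term to which $d$ is applied has type $\mathrm{Cont}(z)$, so the body has type $o$. ∎

### 4.3 The diagonal element

We now collect the pointed graphs $(V,\mathsf{lt},a)$ for which $a$ is not ill-founded. We also require $a\sqsubseteq a$, which says that the fixed graph already represents $a$ correctly at the point $a$. This hypothesis replaces the usual embedding of a structure into the universal one. It is inherited by the collection itself.

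**Definition 4.6.** Let $R:V$ be the closed constructor

$$R=\lambda c{:}\mathsf{Cl}.\,\Pi a.\,a\sqsubseteq a\to\neg(\mathsf{Ill}\,a)\to c\mathbin{@}a.$$

By (1) and (2),

$$w\prec R\ \equiv\ \neg\big(\Pi a.\,a\sqsubseteq a\to\neg(\mathsf{Ill}\,a)\to\neg(w\sqsubseteq a)\big).\qquad(4)$$

**Definition 4.7.**

$$
\begin{array}{rcl}
\mathsf{mem}&=&\lambda a.\,\lambda e{:}a{\sqsubseteq}a.\,\lambda q{:}\neg(\mathsf{Ill}\,a).\,\lambda k{:}R\,(\mathsf{Unc}\,a).\ k\,a\,e\,q\,e\\[2pt]
\rho&=&\lambda C{:}V{\to}\mathsf{Cl}.\,\lambda w.\,\lambda g{:}(\Pi v.\,v{\prec}R\to(C\,w)\mathbin{@}v).\\
&&\quad\lambda a.\,\lambda e{:}a{\sqsubseteq}a.\,\lambda q{:}\neg(\mathsf{Ill}\,a).\ g\,a\,(\mathsf{mem}\,a\,e\,q)\\[2pt]
\mathsf{call}&=&\lambda v.\,\lambda h{:}v{\prec}R.\,\lambda b{:}\mathsf{Ill}\,v.\ h\,H(v,b)\\[2pt]
\omega&=&\lambda b{:}\mathsf{Ill}\,R.\,\lambda\alpha{:}{*}.\,\lambda f{:}\alpha{\to}\alpha.\ f\,(b\ \mathsf{Next}\ \mathsf{base}\ \mathsf{step}\ \mathsf{call}\ \alpha\ f),
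\end{array}
$$

where $H(v,b)$ abbreviates

$$\lambda a.\,\lambda e{:}a{\sqsubseteq}a.\,\lambda q{:}\neg(\mathsf{Ill}\,a).\,\lambda e'{:}v{\sqsubseteq}a.\ q\,(\mathsf{succ}\,v\,a\,e'\,b).$$

**Lemma 4.8.** In the empty context:

1. $\mathsf{mem}:\Pi a.\,a\sqsubseteq a\to\neg(\mathsf{Ill}\,a)\to a\prec R$.
2. $\rho:R\sqsubseteq R$.
3. $\mathsf{call}:\mathrm{Cont}(R)$.
4. $\omega:\neg(\mathsf{Ill}\,R)$.

*Proof.*

1. By the definition of $R$ and (2), $k\,a\,e\,q:\neg(a\sqsubseteq a)$, so $k\,a\,e\,q\,e:o$. Abstracting over $k$ gives a proof of $a\prec R$ by (1).
2. By part 1, $g\,a\,(\mathsf{mem}\,a\,e\,q):(C\,w)\mathbin{@}a$. Abstracting over $a,e,q$ gives a proof of $R\,(C\,w)$. Conclude by (3).
3. We have $\mathsf{succ}\,v\,a\,e'\,b:\mathsf{Ill}\,a$, so $H(v,b):\Pi a.\,a\sqsubseteq a\to\neg(\mathsf{Ill}\,a)\to\neg(v\sqsubseteq a)$. By (4), $h\,H(v,b):o$.
4. By Lemma 4.5, $b\ \mathsf{Next}\ \mathsf{base}\ \mathsf{step}:\neg\,\mathrm{Cont}(R)$. Applying it to $\mathsf{call}$ gives a proof of $o$, and applying that to $\alpha$ and $f$ gives a proof of $\alpha$. So the body of $\omega$ has type $\alpha$, and abstracting over $\alpha$ and $f$ gives $o$. ∎

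**Definition 4.9.** Let

$$\ell=\mathsf{mem}\,R\,\rho\,\omega,\qquad b_0=\mathsf{zero}\,R\,\ell,\qquad b_{n+1}=\mathsf{succ}\,R\,R\,\rho\,b_n,\qquad Y_n=\omega\,b_n.$$

By Lemmas 4.5 and 4.8, these are closed proofs with $\ell:R\prec R$, $\ b_n:\mathsf{Ill}\,R$ and $Y_n:o$.

### 4.4 Reduction

For every term $K$, the definition of $\mathsf{mem}$ gives

$$\ell\,K\longrightarrow^*K\,R\,\rho\,\omega\,\rho.\qquad(5)$$

The next lemma says that following a chain one step downwards returns the same element and the same chain.

**Lemma 4.10.** For every $n$ and every term $K$,

$$b_n\ \mathsf{Next}\ \mathsf{base}\ \mathsf{step}\ K\longrightarrow^*K\,R\,\ell\,b_n.$$

*Proof.* We use induction on $n$, for all $K$ at once. For $n=0$,

$$b_0\ \mathsf{Next}\ \mathsf{base}\ \mathsf{step}\ K\longrightarrow^*\mathsf{base}\,R\,\ell\,K\longrightarrow^*K\,R\,\ell\,(\mathsf{zero}\,R\,\ell)=K\,R\,\ell\,b_0.$$

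For the inductive step, let

$$K'=\lambda w.\,\lambda h{:}w{\prec}R.\,\lambda b{:}\mathsf{Ill}\,w.\ h\,(\rho\,\mathsf{Unc}\,w\,G(R,w,b,K))$$

and $G'=G(R,R,b_n,K)$. Then

$$
\begin{array}{cll}
&b_{n+1}\ \mathsf{Next}\ \mathsf{base}\ \mathsf{step}\ K\\
\longrightarrow^*&\mathsf{step}\,R\,R\,\rho\,(b_n\ \mathsf{Next}\ \mathsf{base}\ \mathsf{step})\,K&\text{by definition of }\mathsf{succ}\\
\longrightarrow^*&b_n\ \mathsf{Next}\ \mathsf{base}\ \mathsf{step}\ K'&\text{by definition of }\mathsf{step}\\
\longrightarrow^*&K'\,R\,\ell\,b_n&\text{by induction hypothesis}\\
\longrightarrow^*&\ell\,(\rho\,\mathsf{Unc}\,R\,G')&\text{by definition of }K'\\
\longrightarrow^*&\rho\,\mathsf{Unc}\,R\,G'\,R\,\rho\,\omega\,\rho&\text{by (5)}\\
\longrightarrow^*&G'\,R\,(\mathsf{mem}\,R\,\rho\,\omega)\,\rho&\text{by definition of }\rho\\
\longrightarrow^*&K\,R\,\ell\,(\mathsf{succ}\,R\,R\,\rho\,b_n)&\text{by definition of }G'\text{ and }\ell.
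\end{array}
$$

The last term is $K\,R\,\ell\,b_{n+1}$. ∎

**Theorem 4.11 (Type-finite looping).** The closed proofs $Y_n:\Pi\alpha{:}{*}.\,(\alpha\to\alpha)\to\alpha$ of λU⁻ have the following properties.

1. $Y_n\,A\,F\longrightarrow^+F\,(Y_{n+1}\,A\,F)$ for all $A$ and $F$.
2. Every $Y_n$ is $\{\mathsf{Unc},\mathsf{Next},R\}$-flat.
3. The set $\{Y_n\mid n\ge0\}$ is type-finite. So is $\{Y_n\,A\,F\mid n\ge0\}$, whenever $A$ is a variable or a closed type and $F:A\to A$ is flat.

*Proof.* For part 1,

$$
\begin{array}{rcll}
Y_n\,A\,F&\longrightarrow^+&F\,(b_n\ \mathsf{Next}\ \mathsf{base}\ \mathsf{step}\ \mathsf{call}\ A\ F)&\text{by definition of }\omega\\
&\longrightarrow^*&F\,(\mathsf{call}\,R\,\ell\,b_n\,A\,F)&\text{by Lemma 4.10}\\
&\longrightarrow^*&F\,(\ell\,H(R,b_n)\,A\,F)&\text{by definition of }\mathsf{call}\\
&\longrightarrow^*&F\,(H(R,b_n)\,R\,\rho\,\omega\,\rho\,A\,F)&\text{by (5)}\\
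&\longrightarrow^*&F\,(\omega\,(\mathsf{succ}\,R\,R\,\rho\,b_n)\,A\,F)&\text{by definition of }H.
\end{array}
$$

The last term is $F\,(Y_{n+1}\,A\,F)$.

For part 2, inspect Definitions 4.4, 4.7 and 4.9. The only arguments that are not variables are $\mathsf{Unc}$ in $\mathsf{step}$, $\mathsf{Next}$ in $\omega$, and $R$ in $\ell$ and the $b_n$.

For part 3, the proof $Y_n$ is built by applications from $\omega$, $b_0$ and $\mathsf{succ}\,R\,R\,\rho$. Each of these applications has type $\mathsf{Ill}\,R$ or $o$. Hence $\mathcal C(Y_n)\subseteq\mathcal C(Y_1)$, and likewise $\mathcal C(Y_n\,A\,F)\subseteq\mathcal C(Y_1\,A\,F)$. Apply Theorem 3.6, in the second case with $\Theta$ enlarged by the closed arguments of $F$, and by $A$ if it is closed. ∎

**Corollary 4.12.** The flat fragment of λU⁻ is inconsistent, and λU⁻ has an infinite reduction that involves finitely many types.

*Proof.* The proof $\lambda\alpha{:}{*}.\,Y_0\,\alpha\,(\lambda h{:}\alpha.\,h)$ is closed and flat, and has type $\Pi\alpha{:}{*}.\,\alpha$. It has an infinite reduction by Theorem 4.11, and it is type-finite by Theorem 3.6. ∎

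The same terms are well-typed in λU. Replacing $\square$ by $*$ makes them well-typed in λ∗, and neither creates nor removes a redex. So every reduct of the image of $Y_n$ is the image of a reduct of $Y_n$, and the theorem carries over to both systems.

## 5 Computing with finitely many types

Looping combinators are known to suffice for defining the partial recursive functions [8, 11]. We check that the usual encoding can be kept flat. This gives a set of types that depends neither on the program nor on its input.

Let $\mathsf{Nat}=\Pi\alpha{:}{*}.\,(\alpha\to\alpha)\to\alpha\to\alpha$, and write $\overline n$ for the Church numerals. Let $\mathsf{Pair}=\Pi\alpha{:}{*}.\,(\mathsf{Nat}\to\mathsf{Nat}\to\alpha)\to\alpha$. We omit evident annotations in this section.

**Lemma 5.1.** Every primitive recursive function $f$ is represented by a closed $\{\mathsf{Nat},\mathsf{Pair}\}$-flat proof $M$, in the sense that $M\,\overline{n_1}\cdots\overline{n_k}\longrightarrow^*\overline{f(n_1,\dots,n_k)}$.

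*Proof.* Numerals and projections have no constructor arguments, and composition adds none. The successor $\mathsf S=\lambda n\,\alpha\,s\,t.\,s\,(n\,\alpha\,s\,t)$ has only the argument $\alpha$. Put

$$\langle P,Q\rangle=\lambda\alpha\,k.\,k\,P\,Q,\qquad\pi_iP=P\ \mathsf{Nat}\ (\lambda n_1\,n_2.\,n_i).$$

Suppose that $f(0,\vec m)=g(\vec m)$ and $f(n+1,\vec m)=h(n,f(n,\vec m),\vec m)$, where $M_g$ and $M_h$ represent $g$ and $h$. Take

$$M=\lambda n\,\vec m.\ \pi_2\Big(n\ \mathsf{Pair}\ \big(\lambda p.\,\langle\mathsf S\,(\pi_1p),\ M_h\,(\pi_1p)\,(\pi_2p)\,\vec m\rangle\big)\ \langle\overline0,\ M_g\,\vec m\rangle\Big).$$

On numerals, the $i$-th iterate reduces to $\langle\overline i,\overline{f(i,\vec m)}\rangle$, by induction on $i$. The only closed arguments introduced are $\mathsf{Nat}$ and $\mathsf{Pair}$. ∎

Write $\{e\}$ for the partial recursive function with index $e$.

**Theorem 5.2 (Universality).** There is a closed flat proof $\mathsf{Univ}:\mathsf{Nat}\to\mathsf{Nat}\to\mathsf{Nat}$ of λU⁻ such that:

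1. If $\{e\}(m)=n$, then $\mathsf{Univ}\,\overline e\,\overline m\longrightarrow^*\overline n$.
2. If $\{e\}(m)$ is undefined, then $\mathsf{Univ}\,\overline e\,\overline m$ has no normal form.
3. The set $\{\mathsf{Univ}\,\overline e\,\overline m\mid e,m\ge0\}$ is type-finite.

*Proof.* By Kleene's normal form theorem [16], there are primitive recursive functions $T$ and $U$ with $\{e\}(m)\simeq U(\mu k.\,T(e,m,k)=0)$. Represent them by $M_T$ and $M_U$ using Lemma 5.1, and let

$$
\begin{array}{rcl}
F(e,m)&=&\lambda r{:}\mathsf{Nat}{\to}\mathsf{Nat}.\,\lambda k.\ M_T\,e\,m\,k\ \mathsf{Nat}\ (\lambda d.\,r\,(\mathsf S\,k))\ (M_U\,k)\\
\mathsf{Univ}&=&\lambda e\,m.\ Y_0\,(\mathsf{Nat}\to\mathsf{Nat})\,F(e,m)\,\overline0.
\end{array}
$$

Fix $e$ and $m$, and put $P_k=Y_k\,(\mathsf{Nat}\to\mathsf{Nat})\,F(\overline e,\overline m)\,\overline k$. Then $\mathsf{Univ}\,\overline e\,\overline m\longrightarrow^*P_0$. By Theorem 4.11, $P_k$ reduces to $\overline{U(k)}$ if $T(e,m,k)=0$, and to $P_{k+1}$ otherwise. This proves part 1.

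For part 2, we have $P_0\longrightarrow^+P_1\longrightarrow^+\cdots$, and each segment starts by contracting the head redex $\omega\,b_k$. Erase all annotations, constructor abstractions and constructor applications. The result is an untyped reduction with infinitely many leftmost steps, so the erasure of $P_0$ has no normal form [1, §13.2]. A well-typed normal proof consists of abstractions followed by a variable applied to normal terms, so its erasure is normal. Hence $P_0$ has no normal form, and by confluence neither does $\mathsf{Univ}\,\overline e\,\overline m$.

For part 3, all these proofs are $\Theta$-flat for

$$\Theta=\{\mathsf{Unc},\ \mathsf{Next},\ R,\ \mathsf{Nat},\ \mathsf{Pair},\ \mathsf{Nat}\to\mathsf{Nat}\}.$$

Moreover, $\mathcal C(\overline n)\subseteq\{\alpha,\ \alpha\to\alpha,\ (\alpha\to\alpha)\to\alpha\to\alpha,\ \mathsf{Nat}\}$ for every $n$. So the sets $\mathcal C(\mathsf{Univ}\,\overline e\,\overline m)$ have a finite union, and Theorem 3.6 applies. ∎

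**Corollary 5.3.** There is a type-finite, decidable set of closed proofs of λU⁻ on which the existence of a normal form is undecidable.

*Proof.* Take the set in part 3 of Theorem 5.2. By parts 1 and 2, the question on this set is the halting problem. ∎

## 6 Conclusion

Non-termination in λU⁻ does not depend on the growth of types. It already occurs among flat proofs, whose types are confined to a finite set that can be computed before reduction starts. In particular, no reducibility argument can show that the reductions of λU⁻ with finitely many types terminate.

The combinator $Y_0$ complements the one studied by Barthe and Coquand [3]. Theirs repeats its proof structure exactly while its annotations change. Ours has finitely many types while its proof gains one occurrence of $\mathsf{succ}\,R\,R\,\rho$ in each round. A term $P$ with $P\longrightarrow^+F\,P$ would have to avoid both kinds of growth at once. We do not know whether this is possible in λU⁻, λU or λ∗. By Theorem 4.11, a proof that it is impossible will have to account for the growth of proofs as well as the growth of types.
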